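\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\grad}{\nabla}
\newcommand{\laplace}{\Delta}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fw}{\mathsf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
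\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Smoothness of invariant manifolds\\ for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seis constructed finite-dimensional Lipschitz manifolds that describe solutions of $\partial_t u=\laplace u^m$, $m>1$, near the Barenblatt solution to any prescribed order. We show that the smoothness of such manifolds is decided by the arithmetic of $m$, in every dimension $N$. For irrational $m$, manifolds of every order exist in every class $C^r$, $r<\infty$, and the reduced dynamics are linear. This holds although the spectrum is resonant for $N\ge2$. For rational $m$, they exist in a class $C^{1,\alpha}$, but the best possible $\alpha$ tends to zero as the order grows. In both cases, compactly supported solutions approach the manifold at the rate given by the first omitted eigenvalue, without loss. The restriction to finite $r$ cannot be dropped: for $N\in\{2,3\}$ and a residual set of $m\in(1,2)$, no manifold of large order is $C^\infty$.
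\end{abstract}

\section{Introduction}

\subsection{Motivation}

Nonnegative integrable solutions of the porous medium equation
\begin{equation}\label{pme}
\partial_t u-\laplace u^m=0\quad\mbox{in }\R^N,\qquad m>1,
\end{equation}
behave for large times like the self-similar Barenblatt solution of the same mass \cite{FK80,Vazquez03}. The speed of this convergence is known from entropy methods \cite{CT00,Otto01}. For $N=1$, Angenent \cite{Angenent88} obtained an expansion to all orders. For fast diffusion, $m<1$, several higher modes were computed by Denzler, Koch and McCann \cite{DKM15}.

For $m>1$ and general $N$, the higher-order theory is due to Seis. He diagonalized the linearized operator in \cite{Seis14}; let $0=\lambda_0<\lambda_1<\dots$ be its distinct eigenvalues. In \cite[Theorem 2.2]{Seis15} he constructed, for each $K$, an invariant manifold tangent to the eigenspaces of $\lambda_0,\dots,\lambda_K$. It is a Lipschitz graph, differentiable at the origin, and it attracts nearby solutions like $e^{-\lambda t}$ for a prescribed $\lambda<\lambda_{K+1}$. Seis and Winkler \cite{SW22} carried the construction over to the thin film equation. By the work of Kienzler, Koch and V\'azquez \cite{KKV18}, every compactly supported solution of \eqref{pme} eventually becomes smooth up to its free boundary, which makes such local results relevant for large data.

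To compute with an invariant manifold one expands it in a Taylor series, so one needs to know how smooth it can be. The general theory offers two answers. A spectral gap gives the class $C^r$ for $r<\lambda_{K+1}/\lambda_K$ \cite{HPS77}, but here this quotient tends to one. Higher regularity is available under nonresonance conditions \cite{Llave97,CFL03,Buza23}, but for $N\ge2$ these fail for every $m$, since all multiples of $\lambda_1$ are eigenvalues. Resonances can destroy smoothness, as in Sell's example (see \cite{KZ21}). Lower bounds for the regularity of resonant manifolds in finite dimensions were recently given by Kogelbauer and de la Llave \cite{KL26}. For nonlinear diffusion, the possibility of secular terms at rational $m$ is pointed out in \cite{DKM15}, following \cite{Angenent88}.

In this paper we show that the resonances of \eqref{pme} are harmless at all orders if and only if $m$ is irrational. The argument rests on three features of the equation. First, the nonlinearity of the pressure equation lowers the total degree of a pair of polynomials by two. For irrational $m$, this keeps it from exciting a resonant mode. Second, the strength of a quadratic resonance between eigenfunctions $f,g,h$ is a weighted integral of $fg\laplace h$. For every rational $m$ we exhibit enough triples with nonzero integral to obstruct all manifolds of large order. Third, a part of the Taylor series of the manifolds can be computed in closed form, and it contains small divisors.

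The dynamical tools are known in substance. Analytic foliations and linearizing semiconjugacies near a stable equilibrium are constructed by Buza \cite{Buza24} and have predecessors in the work of Foias and Saut (see \cite{FHS17}). Our regularity proof is a variant of the $C^r$ section theorem of \cite{HPS77}. We include proofs of the versions that we need.

\subsection{Consequences for higher-order asymptotics}

Set
\[
a=\frac1{m-1},\qquad \omega=N+2a,\qquad \rho(x)=\frac12(1-|x|^2).
\]
(In the notation of \cite{Seis15}, $a=\sigma+1$.) In self-similar variables, the pressure solves
\begin{equation}\label{pressure}
\partial_t v=v\laplace v+a\left(|\grad v|^2+x\cdot\grad v\right)+Nv,
\end{equation}
and the Barenblatt pressure is the stationary solution $v_*=\rho_+$. The eigenvalues of the linearized operator are
\begin{equation}\label{spectrum}
\lambda_{\ell k}=a(\ell+2k)+k(2k+2\ell+N-2),\qquad \ell,k\in\N_0,
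\end{equation}
with $\ell\le1$ if $N=1$. We write $\den(m)$ for the denominator of $m$ in lowest terms, and set $\den(m)=\infty$ if $m$ is irrational. The positivity set of $v(t)$ is denoted by $\cP(v(t))$.

\begin{theorem}[Finite-dimensional approximation]\label{T0}
Let $N\ge1$, $m>1$, $K\ge1$ and
\begin{equation}\label{range}
1<r<\frac{\max\{\lambda_{K+1},\den(m)\}}{\lambda_K}.
\end{equation}
There is a $C^r$ manifold of pressures, whose dimension is the total multiplicity of $\lambda_0,\dots,\lambda_K$, with the following property. Let $v$ solve \eqref{pressure} with a bounded, compactly supported datum $v_0\ge0$ such that $\int v_0^a\,dx=\int v_*^a\,dx$. Then there are a time $t_0$ and a solution $\tilde v$, defined for $t\ge t_0$ and lying on the manifold, such that
\[
\|v(t)-\tilde v(t)\|_{L^\infty(\R^N)}+\dist_H\big(\partial\cP(v(t)),\partial\cP(\tilde v(t))\big)\lesssim e^{-\lambda_{K+1}t}\quad\mbox{for all }t\ge t_0.
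\]
\end{theorem}

Here $\dist_H$ is the Hausdorff distance, and smoothness refers to the chart of Section \ref{S2}. The mass condition is a normalization. For irrational $m$, every finite $r>1$ is allowed in \eqref{range}. For rational $m$, Theorem \ref{T2} below shows that no fixed $r>1$ works for all $K$. We do not determine the best $r$ for every pair $(m,K)$ with $m$ rational, and we do not decide whether $C^\infty$ manifolds exist for Diophantine $m$.

Section \ref{S2} contains the main results, and Section \ref{S3} deduces Theorem \ref{T0} from them. Sections \ref{S4} and \ref{S5} provide linear estimates and formal solutions. The manifolds are constructed in Section \ref{S6}, and the obstructions are proved in Section \ref{S7}.

\section{New variables and main theorem}\label{S2}

We use the change of variables of Koch \cite{Koch99} and Seis \cite{Seis15},
\begin{equation}\label{change}
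x=(1+w(t,z))z,\qquad p(t,x):=v(t,x)-\rho(x)=w(t,z)+\frac12w(t,z)^2,
\end{equation}
where $z$ ranges over the unit ball $B$. Let $\cL=-\rho\laplace+az\cdot\grad$. In terms of $p$, equation \eqref{pressure} reads
\begin{equation}\label{peq}
\partial_tp+\cL p=Q(p,p),\qquad Q(p,\tilde p)=p\laplace\tilde p+a\grad p\cdot\grad\tilde p .
\end{equation}
In terms of $w$, it becomes the perturbation equation
\begin{equation}\label{weq}
\partial_tw+\cL w=\cN(w):=(\omega-1)\rho F-\rho^{1-a}\grad\cdot(\rho^azF),\qquad F=\frac{|\grad w|^2}{1+w+z\cdot\grad w}.
\end{equation}
The equivalence is a pointwise identity: the defect in \eqref{peq} equals the defect in \eqref{weq} multiplied by $(1+w)^2/(1+w+z\cdot\grad w)$. See the proof of \cite[Lemma 3.2]{Seis15}.

Let $X=C^{0,1}(\overline B)$, with norm $\|\cdot\|$. Let $\mu$ be the probability measure on $B$ proportional to $\rho^{a-1}dz$, and $\la\cdot,\cdot\ra$ the inner product of $L^2(\mu)$. We take the following facts from \cite{Seis14} and \cite[Theorem 2.1, Lemmas 4.10 and 5.2, Proposition 6.1]{Seis15}.

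\begin{prop}[Seis]\label{P0}
\begin{enumerate}
\item For small $g\in X$, equation \eqref{weq} has a unique solution $w(t)=S^t(g)$ with datum $g$, and $\sup_t\|w(t)\|\lesssim\|g\|$. For each $t_0>0$, every derivative of $w$ is bounded on $[t_0,\infty)\times\overline B$ uniformly in $g$, and the map $g\mapsto w\in L^\infty((0,t_0);X)$ is analytic near the origin.
\item The operator $\cL$ is self-adjoint in $L^2(\mu)$ and has a complete system of eigenfunctions $Y(z)P(|z|^2)$ with eigenvalues \eqref{spectrum}. Here $Y$ is a homogeneous harmonic polynomial of degree $\ell$, and $P$ is the orthogonal polynomial of degree $k$ for the weight $(1-s)^{a-1}s^{\ell+N/2-1}$ on $(0,1)$. The operator $L=e^{-\cL}$ is bounded from $L^2(\mu)$ to $X$.
\end{enumerate}
\end{prop}

Let $E_j$ be the eigenspace of $\lambda_j$ and $P_j$ the orthogonal projection onto it. For fixed $K\ge1$ we write $P_c=P_0+\dots+P_K$, $E_c=P_cX$ and $E_s=(1-P_c)X$. For noninteger $r$, the symbol $C^r$ denotes the H\"older class.

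\begin{definition}\label{D1}
An \emph{invariant manifold of order $K$ and class $C^r$}, $r\ge1$, is a graph $W=\{g_c+\theta(g_c)\}$ over a neighborhood of the origin in $E_c$, where $\theta$ is a $C^r$ map into $E_s$ with $\theta(0)=0$ and $D\theta(0)=0$, such that $S^t(g)\in W$ for all $t\ge0$ and all sufficiently small $g\in W$. We denote by $r_K\le\infty$ the supremum of all $r$ for which such a manifold exists.
\end{definition}

\begin{theorem}[Invariant manifolds]\label{T1}
Let $N\ge1$, $m>1$, $K\ge1$, and let $r$ satisfy \eqref{range}. There exist an invariant manifold $W$ of order $K$ and class $C^r$, an analytic map $\pi$ from a neighborhood of the origin in $X$ to $E_c$ with $\pi(0)=0$ and $D\pi(0)=P_c$, and an analytic vector field near the origin in $E_c$ with flow $R^t$, such that the following holds for all small $g\in X$.
\begin{enumerate}
\item We have $\pi(S^t(g))=R^t(\pi(g))$ for $t\ge0$. If $\lambda_K<\den(m)$, then $R^t=e^{-t\cL}$.
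\item There is exactly one $\tilde g\in W$ with $\|S^t(g)-S^t(\tilde g)\|=o(e^{-\lambda_Kt})$. It is determined by $\pi(\tilde g)=\pi(g)$.
\item There is $\psi\in E_{K+1}$ such that, as $t\to\infty$,
\[
e^{\lambda_{K+1}t}\left(S^t(g)-S^t(\tilde g)\right)\to\psi\quad\mbox{in }C^k(\overline B)\mbox{ for every }k.
\]
\end{enumerate}
Moreover, $\psi\ne0$ for some arbitrarily small $g$.
\end{theorem}

In particular, $r_K=\infty$ for all $K$ if $m$ is irrational. The next theorem is a strong converse.

\begin{theorem}[Rational exponents]\label{T2}
Let $m>1$ be rational. There is $C=C(m,N)$ such that, for all large $K$,
\[
\frac{\lambda_{K+1}}{\lambda_K}\le r_K\le 1+C\begin{cases}\lambda_K^{-1/2}&\mbox{if }N\ge2,\\ \lambda_K^{-1/4}&\mbox{if }N=1.\end{cases}
\]
For infinitely many $K$, we have $r_K=\lambda_{K+1}/\lambda_K$ if $N=1$, and $r_K-1\le C(\lambda_{K+1}/\lambda_K-1)$ if $N\ge2$.
\end{theorem}

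The quadratic bound $\|\theta(g_c)\|\lesssim\|g_c\|^2$ stated in \cite[Theorem 2.2]{Seis15} holds for our manifolds whenever $r\ge2$. For rational $m$ it cannot be required in general; see Remark \ref{R1}.

The manifold in Theorem \ref{T1} depends on $r$. In general this is unavoidable.

\begin{theorem}[No infinitely smooth manifold]\label{T3}
Let $N=2$ and $1<m<2$, or $N=3$ and $1<m<3$. Suppose that $a$ is irrational and that $|a-b/q|<e^{-q^4}$ for infinitely many fractions $b/q$. Then, for all large $K$, there is no invariant manifold of order $K$ and class $C^\infty$.
\end{theorem}

The arithmetic hypothesis defines a dense $G_\delta$ set of exponents.

Throughout, analytic maps are extended holomorphically to small balls of the complexified spaces, and ``small'' means ``in a sufficiently small neighborhood of the origin''.

\section{Higher order asymptotics for the pressure variable}\label{S3}

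\begin{proof}[Proof of Theorem \ref{T0}]
We first show that $v$ enters the domain of Theorem \ref{T1}. The pressure converges uniformly to $v_*$, and its support converges to $\overline B$; see \cite{Vazquez03} and \cite[Theorem 2]{KKV18}. Hence
\[
(\rho-\delta(t))_+\le v(t)\le(\rho+\delta(t))_+\quad\mbox{with }\delta(t)\to0.
\]
We use \cite[Theorem 1]{KKV18}. It concerns a solution of \eqref{pme} whose pressure lies, on a backward cylinder of size $R$, between two translates of a planar traveling wave at distance $\eps R$. If $\eps$ is small, then on the cylinder of half the size the pressure is smooth up to the free boundary, and on the positivity set its gradient differs from the slope of the wave by $O(\eps)$.

Fix a small $R$ and undo the self-similar scaling around a large time $t$. At a point of $\partial B$, the Barenblatt pressure differs from its tangent traveling wave by $O(R^2)$ on a cylinder of size $R$. So the hypothesis holds with $\eps\lesssim R$, and $|\grad(v-\rho)|\lesssim R$ in $\cP(v(t))\cap\{|x|>1-R/4\}$. In $\{|x|\le1-R/8\}$ the equation is uniformly parabolic for large $t$, and interior estimates give $\grad(v-\rho)\to0$ on $\{|x|\le1-R/4\}$. As $R$ is arbitrary, $v(t)-\rho$ and its gradient tend to zero uniformly on $\cP(v(t))$.

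By \cite[Lemmas 3.1 and 3.2]{Seis15}, for large $t_0$ the change of variables \eqref{change} therefore turns $v(t)$ into $w(t)=S^{t-t_0}(g)$ with $g$ small in $X$. Let $\tilde g$ be as in Theorem \ref{T1}, and let $\tilde v$ be the pressure corresponding to $\tilde w(t)=S^{t-t_0}(\tilde g)$. The free boundaries are the images of $\partial B$ under $(1+w)z$ and $(1+\tilde w)z$. Moreover $v((1+w)z)=\rho(z)(1+w)^2$, the same holds for $\tilde v$, and both pressures are uniformly Lipschitz. Thus both quantities in the theorem are bounded by a multiple of $\|w(t)-\tilde w(t)\|_{L^\infty}\lesssim e^{-\lambda_{K+1}t}$.
\end{proof}

\section{The linear problem}\label{S4}

Let $X_0=(1-P_0)X$ be the space of functions with mean zero, and set $E^J=E_1\oplus\dots\oplus E_J$. Given $\nu>0$ outside the spectrum, let $P_-$ project onto the eigenspaces with eigenvalues below $\nu$, let $\lambda_-$ be the largest such eigenvalue, and put $P_+=1-P_-$. Let $\delta$ be the minimum of $1$ and the distance from $\nu$ to the spectrum. We denote by $\ell_\nu$ the space of sequences $d=(d_n)_{n\ge0}$ in $X_0$ with
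\[
\|d\|_\nu=\sup_ne^{\nu n}\|d_n\|<\infty.
\]
The dependence on $\nu$ in the next lemma will matter only in Section \ref{S72}.

\begin{lemma}\label{L1}
With constants independent of $\nu$, we have
\begin{equation}\label{dich}
\|L^{-n}P_-\|\lesssim e^\nu e^{n(\nu-\delta)},\qquad\|L^nP_+\|\lesssim e^\nu e^{-n(\nu+\delta)}\qquad\mbox{for }n\ge0.
\end{equation}
For $f\in\ell_\nu$ and $h\in P_+X$, there is a unique sequence $d_n=o(e^{-\lambda_-n})$ with $d_{n+1}=Ld_n+f_n$ and $P_+d_0=h$. It satisfies
\[
\|d\|_\nu\lesssim e^{2\nu}\delta^{-1}\left(\|h\|+\|f\|_\nu\right),
\]
and $P_-d$ does not depend on $h$.
\end{lemma}

\begin{proof}
To obtain \eqref{dich}, use one factor $L$ to pass from $L^2(\mu)$ to $X$ and estimate the remaining power in $L^2(\mu)$ by the spectral theorem. For $n=0$, the second bound follows from the first. The solution is
\[
d_n=L^nh+\sum_{j<n}L^{n-1-j}P_+f_j-\sum_{j\ge n}L^{n-1-j}P_-f_j,
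\]
and \eqref{dich} gives the estimate. The difference of two solutions has the form $L^nP_-d_0$, which is $o(e^{-\lambda_-n})$ only if it vanishes.
\end{proof}

\section{The nonlinear problem}\label{S5}

\subsection{Removing the mass}

The eigenvalue $\lambda_0=0$ can be split off exactly. Define
\[
M(g)=\left(\int(1+g)^\omega\,d\mu\right)^{1/\omega}-1,\qquad\Pi(g)=\frac{1+g}{\int(1+g)\,d\mu}-1,
\]
and $\Xi(g)=M(g)+\Pi(g)\in E_0\oplus X_0$. The map $\Xi$ is analytic with $D\Xi(0)=\id$. On $X_0$ we set $T^t=\Pi\circ S^t$, and we write $T=T^1=L+\cR$.

\begin{lemma}\label{L2}
\begin{enumerate}
\item The map $\Xi$ conjugates $S^t$ to $\id\oplus\,T^t$.
\item The maps $T^t$, $t\ge0$, are holomorphic on a common ball, with $DT^t(0)=e^{-t\cL}$ and $\|T^t(g)\|\lesssim e^{-at}\|g\|$.
\item If $g(\xi)\in X_0$ is real, small and analytic in $\xi\in\R^d$, then $(t,\xi)\mapsto T^t(g(\xi))\in X_0$ is smooth for $t>0$.
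\end{enumerate}
\end{lemma}

\begin{proof}
1. The weak form of the nonlinearity is
\begin{equation}\label{weak}
\la\cN(w),\varphi\ra=\int F\big((\omega-1)\varphi+z\cdot\grad\varphi\big)\rho\,d\mu.
\end{equation}
For $\varphi=(1+w)^{\omega-1}$ this equals $\int\rho\grad w\cdot\grad\varphi\,d\mu=\la\cL w,\varphi\ra$. Hence $M$ is conserved. Equation \eqref{weq} is homogeneous of degree one in $1+w$, so uniqueness gives $\Pi\circ S^t=\Pi\circ S^t\circ\Pi$.

2. The right-hand side of \eqref{weak} is analytic in $w\in X$ and vanishes to second order. Therefore the Taylor coefficients of $g\mapsto S^t(g)$ are weak solutions of the linear equations obtained by expanding \eqref{weq}. Such solutions are unique by the energy estimate. In particular $DT^t(0)=e^{-t\cL}$. Since $\lambda_1=a$, we have $\|L^n\|\lesssim e^{-an}$ on $X_0$. In the equivalent norm $|g|=\sup_ne^{an}\|L^ng\|$ we get $|T(g)|\le(e^{-a}+C|g|)|g|$, and the claim follows by iteration.

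3. By the semigroup property we may assume $t<2$. Apply a bounded linear functional to $S^t(g(\xi))$. By Proposition \ref{P0}, the resulting function has locally bounded pure derivatives of all orders in $t$ and in each $\xi_i$. It is smooth by elliptic regularity for the operators $\partial_t^{2k}+\sum_i\partial_{\xi_i}^{2k}$. Finally, a weakly smooth map from an open subset of Euclidean space to a Banach space is smooth.
\end{proof}

If $W$ is an invariant manifold of order $K$, then near the origin
\begin{equation}\label{W0}
W_0=\Xi(W)\cap X_0
\end{equation}
is a manifold of the same class, tangent to $E^K$ and invariant under $T^t$. Conversely, any such $W_0$ yields the invariant manifold $\Xi^{-1}(E_0\oplus W_0)$.

\subsection{Formal solutions}

Let $\psi_1,\dots,\psi_d$ be eigenfunctions, possibly complex, with positive eigenvalues $\Lambda=(\Lambda_i)$ and degrees $n=(n_i)$. We call $\alpha\cdot\Lambda$ the \emph{weight} of the monomial $\xi^\alpha$, and we write $e^{-t\Lambda}\xi=(e^{-t\Lambda_i}\xi_i)_i$. In this subsection, formal power series in $\xi$ are taken modulo monomials of weight at least $\den(m)$.

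\begin{lemma}\label{L3}
There is a unique formal series $\fp(\xi,x)=\sum_i\xi_i\psi_i(x)+\sum_{|\alpha|\ge2}\xi^\alpha p_\alpha(x)$ with polynomial coefficients satisfying
\begin{equation}\label{degree}
\deg p_\alpha\le\alpha\cdot n-2(|\alpha|-1),
\end{equation}
such that $\fp(e^{-t\Lambda}\xi,x)$ solves \eqref{peq}. Let $\fw=\sum_{|\alpha|\ge1}\xi^\alpha w_\alpha(z)$ be defined by
\begin{equation}\label{fchange}
\fw+\frac12\fw^2=\fp(\xi,(1+\fw)z).
\end{equation}
Then $w_\alpha$ is a polynomial of degree at most $\alpha\cdot n$, and $S^t\circ\fw=\fw\circ e^{-t\Lambda}$ as formal series.
\end{lemma}

\begin{proof}
For $|\alpha|\ge2$ we have to solve
\begin{equation}\label{recursion}
(\cL-\alpha\cdot\Lambda)p_\alpha=\sum_{0<\beta<\alpha}Q(p_\beta,p_{\alpha-\beta}).
\end{equation}
Since $Q$ lowers the total degree by two, the right-hand side obeys the bound \eqref{degree} by induction. The polynomials obeying this bound are spanned by eigenfunctions of degrees $n'\le\alpha\cdot n-2$.

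By \eqref{spectrum}, an eigenfunction of degree $n'$ has its eigenvalue in $an'+\N_0$, while $\alpha\cdot\Lambda\in a\,\alpha\cdot n+\N_0$. If these two numbers agreed, then $a(\alpha\cdot n-n')$ would be a positive integer. Then $m$ would be rational, and this integer would be a multiple of the numerator of $a$, which is $\den(m)$. This contradicts $a\,\alpha\cdot n\le\alpha\cdot\Lambda<\den(m)$. Hence \eqref{recursion} has a unique solution satisfying \eqref{degree}.

Equation \eqref{fchange} determines the $w_\alpha$ recursively and gives the bound on their degrees. Because the equivalence of \eqref{peq} and \eqref{weq} is a pointwise identity, $\fw(e^{-t\Lambda}\xi)$ solves \eqref{weq} formally. By induction on $\alpha$, the coefficients of $\xi^\alpha$ in $\fw(e^{-t\Lambda}\xi)$ and in $S^t(\fw(\xi))$ solve the same linear equation with the same datum. So they coincide.
\end{proof}

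\section{Invariant manifolds}\label{S6}

We construct the foliation first, which requires no truncation of the equation. The manifold is then obtained as an invariant section.

\begin{prop}[Stable foliation]\label{P1}
Let $J\ge1$ and $P=P_1+\dots+P_J$. There is an analytic map $\pi_J$ from a ball in $X_0$ to $E^J$, with $\pi_J=\id$ on $E^J$ and $D\pi_J(0)=P$, such that the following holds for small complex $g,g'$ and $d_n=T^n(g')-T^n(g)$.
\begin{enumerate}
\item If $d_n=o(e^{-\lambda_Jn})$, then $\pi_J(g)=\pi_J(g')$.
\item If $\pi_J(g)=\pi_J(g')$, then $d_n=e^{-\lambda_{J+1}n}\psi+O(e^{-\nu'n}\|d_0\|)$ with a fixed $\nu'>\lambda_{J+1}$. Here $\psi\in E_{J+1}$ and $\psi=P_{J+1}d_0+O\big((\|g\|+\|g'\|)\|d_0\|\big)$.
\item We have $\pi_J\circ T^t=R^t\circ\pi_J$, where $R^t$ is the flow of an analytic vector field with linear part $-\cL$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\lambda_J<\nu<\lambda_{J+1}<\nu'<\lambda_{J+2}$ with $\nu'<\nu+a$. The difference of two orbits satisfies
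\begin{equation}\label{diff}
d_{n+1}=Ld_n+f_n,\qquad f_n=\cR(T^n(g)+d_n)-\cR(T^n(g)).
\end{equation}
Since $D\cR(0)=0$, Lemma \ref{L1} and the contraction principle give, for small $g$, a small solution $d\in\ell_\nu$ of \eqref{diff} with $(1-P)d_0=-(1-P)g$. It is holomorphic in $g$, being a uniform limit of Picard iterates. We set $\pi_J(g)=g+d_0\in E^J$. Then $\pi_J(g)=Pg+O(\|g\|^2)$, and $\pi_J=\id$ on $E^J$.

Now let $g,g'$ be arbitrary with $\eps=\|g\|+\|g'\|$ small. By Lemma \ref{L2},
\begin{equation}\label{gain}
\|f_n\|\lesssim\eps e^{-an}\|d_n\|.
\end{equation}
Suppose that $d_n=o(e^{-\lambda_Jn})$. Finitely many applications of \eqref{gain} and Lemma \ref{L1} show that $d\in\ell_\nu$. Absorbing the term $f$, we get
\begin{equation}\label{leaf}
\|d\|_\nu\lesssim\|(1-P)d_0\|.
\end{equation}
The orbits of $\pi_J(g)$ and $\pi_J(g')$ then also differ by an element of $\ell_\nu$. Estimate \eqref{leaf} for this pair proves the first statement.

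If $\pi_J(g)=\pi_J(g')$, then $d\in\ell_\nu$, and $\|f\|_{\nu'}\lesssim\eps\|d_0\|$ by \eqref{gain} and \eqref{leaf}. Apply Lemma \ref{L1} at the level $\nu'$, with this $f$ and with $h=P_+d_0$, and call the solution $d'$. Then $d-d'$ solves the homogeneous recursion, takes values in $E^{J+1}$ and lies in $\ell_\nu$. Hence it equals $e^{-\lambda_{J+1}n}\psi$ with $\psi=P_{J+1}(d_0-d_0')$. Since $\|P_{J+1}d_0'\|\lesssim\|f\|_{\nu'}$, the second statement follows.

Each $T^t$ is Lipschitz and commutes with $T$. By the first two statements, it maps fibers of $\pi_J$ into fibers. So $\pi_J\circ T^t=R^t\circ\pi_J$, where $R^t=\pi_J\circ T^t|_{E^J}$ is a semiflow with $DR^t(0)=e^{-t\cL}$. By Lemma \ref{L2}, $R^t=(R^1)^{-1}\circ R^{t+1}$ is smooth in $(t,\xi)$ up to $t=0$, so it is the flow of a vector field $V$. The map $\bar R=\int_0^1R^t\,dt$ is analytic and $D\bar R(0)$ is invertible. Differentiating $\bar R\circ R^s$ at $s=0$ gives $D\bar R\,V=R^1-\id$. Thus $V$ is analytic.
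\end{proof}

\begin{prop}[Linearization]\label{P2}
Let $\lambda_J<\den(m)$. There is an analytic change of coordinates $k$ on $E^J$, tangent to the identity, such that $\kappa=k\circ\pi_J$ satisfies $\kappa\circ T^t=e^{-t\cL}\kappa$. If $\fw$ is the formal solution associated with a real eigenbasis of $E^J$, then $\kappa\circ\Pi\circ\fw=\id$ up to terms of weight greater than $\lambda_J$.
\end{prop}

\begin{proof}
Let $\cI$ denote the series all of whose monomials have weight greater than $\lambda_J$. Let $H$ be the polynomial map consisting of the terms of $\pi_J\circ\Pi\circ\fw$ of weight at most $\lambda_J$. It is tangent to the identity. Lemma \ref{L3} gives $R^t\circ H-H\circ e^{-t\Lambda}\in\cI$, and therefore
\[
\tilde R^t:=H^{-1}\circ R^t\circ H\in e^{-t\Lambda}+\cI.
\]
The weights form a discrete set. So there is $\nu>\lambda_J$ such that $|\phi(e^{-n\Lambda}\eta)|\lesssim e^{-\nu n}|\eta|^2$ for each convergent $\phi\in\cI$ and small $\eta$. The points $\eta_n=e^{n\Lambda}\tilde R^n(\xi)$ thus satisfy
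\[
|\eta_{n+1}-\eta_n|\lesssim e^{-(\nu-\lambda_J)n}|\eta_n|^2.
\]
They converge uniformly on a complex ball to a map $\tilde k\in\id+\cI$. By the same bound, $e^{n\Lambda}\tilde R^t(\tilde R^n(\xi))-e^{-t\Lambda}\eta_n\to0$, so that $\tilde k\circ\tilde R^t=e^{-t\Lambda}\tilde k$. We take $k=\tilde k\circ H^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Widening the spectral gap.} Let $J\ge K$ be the largest index with $\lambda_J\le r\lambda_K$. If $\lambda_K\ge\den(m)$, then $J=K$ by \eqref{range}, and we put $\kappa=\pi_K$. Otherwise \eqref{range} implies $\lambda_J<\den(m)$, and we take $\kappa$ from Proposition \ref{P2}.

In both cases $P_c\kappa$ has the same fibers as $\pi_K$. Indeed, in the second case $\pi_K(g)=\pi_K(g')$ implies
\[
|P_c\kappa(g)-P_c\kappa(g')|\lesssim e^{\lambda_Kn}\|T^n(g)-T^n(g')\|\to0,
\]
so that $P_c\kappa$ is $\pi_K$ followed by a local diffeomorphism. From now on, $R^t$ is the flow on $E^K$ induced by $P_c\kappa$, and $R=R^1$.

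The set $Y=\{g:\kappa(g)\in E^K\}$ is an analytic submanifold of $X_0$, invariant under $T^t$. On $Y$ we use the coordinates $\xi=\kappa(g)$ and $\eta=(1-P)g$, where $P$ projects onto $E^J$. The semiflow then has the form $(\xi,\eta)\mapsto(R^t(\xi),G^t(\xi,\eta))$. Points of $Y$ with the same $\xi$ lie in one fiber of $\pi_J$. By Proposition \ref{P1},
\begin{equation}\label{fiber}
\|G^n(\xi,\eta)-G^n(\xi,\eta')\|\lesssim e^{-\lambda_{J+1}n}
\end{equation}
on a complex ball independent of $n$. By Cauchy's estimate, every derivative of this difference in $(\xi,\eta,\eta')$ obeys the same bound on a smaller ball.

\emph{Step 2. An invariant section.} Give $E^K$ the norm of $L^2(\mu)$. Choose $\nu>\lambda_K$ with $r\nu<\lambda_{J+1}$. Let $\eps$ be so small that $R^{-1}$ has Lipschitz constant at most $e^\nu$ on the complex ball of radius $2\eps$, and that $\frac d{dt}|R^t(\xi)|\le-\frac a2|R^t(\xi)|$ for real $\xi$ in this ball. Then $(t,\xi_0)\mapsto R^t(\xi_0)$ is a diffeomorphism from $(0,\infty)\times\{|\xi_0|=\eps\}$ onto $\{0<|\xi|<\eps\}$. Define
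\[
\vartheta(R^t(\xi_0))=G^t(\xi_0,0),\qquad\vartheta(0)=0.
\]
By Lemma \ref{L2}, $\vartheta$ is of size $O(\eps)$ and smooth away from the origin. By construction,
\begin{equation}\label{section}
\vartheta(R^t(\xi))=G^t(\xi,\vartheta(\xi))\quad\mbox{for all }t\ge0.
\end{equation}

\emph{Step 3. Regularity at the origin.} Let $\Omega=\{|\xi|\le\eps/2\}$. Take a smooth cut-off $\chi$, supported in the interior of $\Omega$ and equal to one near the origin, and put $\vartheta_0=(1-\chi)\vartheta$. Define $\vartheta_n$ on $\Omega$ by
\[
\vartheta_n(R^n(\xi))=G^n(\xi,\vartheta_0(\xi))\quad\mbox{for }\xi\in\Omega,\qquad\vartheta_n=\vartheta\quad\mbox{outside }R^n(\Omega).
\]
By \eqref{section}, $\vartheta_n=\vartheta$ near the boundary of $R^n(\Omega)$. So each $\vartheta_n$ is smooth, and $\vartheta_n\to\vartheta$ pointwise. The difference $\vartheta_{n+1}-\vartheta_n$ vanishes outside $R^n(\Omega)$, and on this set it equals
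\[
\big[G^n(\cdot,\vartheta_1(\cdot))-G^n(\cdot,\vartheta_0(\cdot))\big]\circ R^{-n}.
\]
The map $R^{-n}$ is holomorphic and bounded by $2\eps$ on the complex ball of radius $\eps e^{-\nu n}$ around any point of $R^n(\Omega)$. Hence $|D^kR^{-n}|\lesssim e^{k\nu n}$ on $R^n(\Omega)$. With \eqref{fiber} and the chain rule, we obtain
\[
\|\vartheta_{n+1}-\vartheta_n\|_{C^k(\Omega)}\le C_k\,e^{(k\nu-\lambda_{J+1})n}
\]
for every integer $k$. By interpolation, the same holds with $r$ in place of $k$. These bounds are summable, so $\vartheta\in C^r(\Omega)$.

Differentiating \eqref{section} shows that $D\vartheta(0)$ commutes with $L$. Since it maps $E^K$ into the kernel of $P$, it vanishes. The graph of $\vartheta$ is thus a $C^r$ manifold $W_0\subset X_0$, tangent to $E^K$ and invariant under $T^t$.

\emph{Step 4. Conclusion.} Let $W$ be a small piece of $\Xi^{-1}(E_0\oplus W_0)$, and let $\pi=M+P_c\kappa\circ\Pi$. We extend $R^t$ by the identity on $E_0$. The first statement is then clear. The restriction of $\pi$ to $W$ is a diffeomorphism onto a neighborhood of the origin. So the second statement follows from the conservation of $M$ and from Proposition \ref{P1} for $\pi_K$.

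The maps $T^s$, $0\le s\le1$, and $u\mapsto\Xi^{-1}(M(g)+u)$ have bounded second derivatives near the origin of $X_0$. Their first derivatives there are $e^{-s\cL}$ and $(1+M(g))\id$. Hence Proposition \ref{P1} yields
\[
S^t(g)-S^t(\tilde g)=e^{-\lambda_{K+1}t}\psi+O(e^{-\nu't})\quad\mbox{in }X,
\]
with $\psi\in E_{K+1}$ and $\nu'>\lambda_{K+1}$. For $t\ge1$ the remainder is bounded in every $C^l(\overline B)$, by Proposition \ref{P0}. By interpolation it is $o(e^{-\lambda_{K+1}t})$ in every $C^k(\overline B)$.

Finally, let $g=s\psi_0$ with $0\ne\psi_0\in E_{K+1}$. Then $\pi(g)$ and $\tilde g$ are $O(s^2)$, so that $\psi=s\psi_0+O(s^2)\ne0$ for small $s\ne0$.
\end{proof}

\section{Obstructions to smoothness}\label{S7}

\subsection{Rational exponents. Proof of Theorem \ref{T2}}

In this subsection $f,g,h$ are eigenfunctions with positive eigenvalues $\lambda_f,\lambda_g,\lambda_h$. We call the triple \emph{active} if
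\[
\lambda_f+\lambda_g=\lambda_h\quad\mbox{and}\quad\int fg\laplace h\,d\mu\ne0.
\]
If a complex triple is active, then so is some triple of real or imaginary parts.

\begin{lemma}\label{L4}
If $f,g,h$ are real and $\lambda_f+\lambda_g=\lambda_h$, then
\[
\la D^2T(0)(f,g),h\ra=e^{-\lambda_h}\int fg\laplace h\,d\mu.
\]
\end{lemma}

\begin{proof}
As $f,g,h$ have mean zero, we may replace $T$ by $S^1$. Let $u(t)=D^2S^t(0)(f,g)$. Then $u(0)=0$, and by \eqref{weak},
\[
\frac d{dt}\left(e^{\lambda_ht}\la u,h\ra\right)=\int2\rho\,\grad f\cdot\grad g\,\big((\omega-1)h+z\cdot\grad h\big)\,d\mu.
\]
We have $2\rho\grad f\cdot\grad g=(\lambda_h-\cL)(fg)$. Since $\cL+\frac12\laplace$ commutes with $z\cdot\grad$, we also have $(\lambda_h-\cL)(z\cdot\grad h)=\laplace h$. By the symmetry of $\cL$, the integral equals $\int fg\laplace h\,d\mu$.
\end{proof}

\begin{prop}\label{P3}
If there is an active triple with $\lambda_f<\lambda_g\le\lambda_K<\lambda_h$, then $r_K\le1+\lambda_f/\lambda_g$.
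\end{prop}

The same exponent occurs as a lower bound in the finite-dimensional theory of \cite{KL26}.

\begin{proof}
We may take the triple real. Suppose there is an invariant manifold of class $C^r$ with $1+\lambda_f/\lambda_g<r<2$, and let $W_0$ be as in \eqref{W0}. Let $\lambda_J=\lambda_h$.

We apply the Poincar\'e--Dulac theorem \cite[\S25]{Arnold88} to the analytic contraction $R^1$ of $E^J$ from Proposition \ref{P1}. It provides an analytic change of coordinates $k$, tangent to the identity, such that $\kappa=k\circ\pi_J$ satisfies
\begin{equation}\label{normal}
\kappa\circ T=L(\kappa+\cQ(\kappa)).
\end{equation}
Here $P_j\cQ$ is a polynomial whose monomials have degree at least two and weight $\lambda_j$. Differentiate \eqref{normal} at the origin in the directions $f$ and $g$, and pair with $h$. The terms with $D^2\kappa(0)$ cancel because $\lambda_f+\lambda_g=\lambda_h$. Lemma \ref{L4} then gives
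\begin{equation}\label{active}
\la D^2\cQ(0)(f,g),h\ra=\int fg\laplace h\,d\mu\ne0.
\end{equation}

Near the origin, $\kappa(W_0)$ is the graph of a $C^r$ map $\vartheta$ over $E^K$, with $D\vartheta(0)=0$. The components of \eqref{normal} in $E^K$ define a map $R$ on $E^K$. Let $Z\subset E^K$ be the sum of the eigenspaces with eigenvalues at least $\lambda_f$. It is invariant under $R$, and on it $|R(\xi)|\le e^{-\lambda_f}|\xi|+C|\xi|^2$. Thus
\begin{equation}\label{decayZ}
|R^n(\xi)|\lesssim e^{-\lambda_fn}\quad\mbox{for small }\xi\in Z.
\end{equation}

Consider a monomial of $\cQ$ in which all variables have weight at least $\lambda_f$. Its total weight is at most $\lambda_f+\lambda_g$. So it contains no variable of weight above $\lambda_g$. If it contains a variable of weight $\lambda_g$, it is the product of that variable and one variable of weight $\lambda_f$. For $\xi\in Z$ it follows that
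\[
\cQ(\xi+\vartheta(\xi))=\cQ(\xi),\qquad R(\xi+yg)=R(\xi)+e^{-\lambda_g}yg\quad\mbox{for }y\in\R.
\]
It also follows that $c(\xi)=\la D\cQ(\xi)g,h\ra$ is a linear function of the component of $\xi$ in the eigenspace of $\lambda_f$. In particular $c\circ R=e^{-\lambda_f}c$ on $Z$.

On $Z$, put $\varphi=\la\vartheta,h\ra$ and $u(\xi)=D\varphi(\xi)g$. Invariance of the graph implies
\begin{equation}\label{phi}
\varphi(R(\xi))=e^{-\lambda_h}\big(\varphi(\xi)+\la\cQ(\xi),h\ra\big).
\end{equation}
Differentiating in the direction $g$ and iterating, we find
\begin{equation}\label{iterate}
e^{\lambda_fn}u\big(R^n(\xi)+e^{-\lambda_gn}yg\big)=u(\xi+yg)+nc(\xi).
\end{equation}
Subtract the same identity with $y=0$. Since $u\in C^{r-1}$, we get
\[
|u(\xi+yg)-u(\xi)|\lesssim e^{(\lambda_f-(r-1)\lambda_g)n}\to0.
\]
Thus $\varphi$ is affine in the direction $g$, and $u(\xi)=(\varphi(\xi+y_0g)-\varphi(\xi))/y_0$ for a fixed small $y_0$. Hence $u$ is Lipschitz. As $u(0)=0$, estimate \eqref{decayZ} shows that the left-hand side of \eqref{iterate} is bounded for $y=0$. This forces $c=0$, contrary to \eqref{active}.
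\end{proof}

It remains to find active triples. For $N\ge2$ we write $\zeta=z_1+\mathrm iz_2$ and $s=|z|^2$.

\begin{lemma}\label{L5}
Let $N\ge2$, and let $i,k,\ell\in\N_0$ satisfy
\begin{equation}\label{res}
(a+k)(i-2)=2k+2\ell+N+2.
\end{equation}
Then the eigenfunctions $f=\zeta^i$, $g=\bar\zeta^{\ell+i}P(s)$ and $h=\zeta^\ell\tilde P(s)$, with $\deg P=k$ and $\deg\tilde P=k+2$, form an active triple.
\end{lemma}

\begin{proof}
By \eqref{spectrum},
\[
\lambda_f+\lambda_g=\lambda_{\ell k}+2(a+k)i,\qquad\lambda_h=\lambda_{\ell k}+4(a+k)+2(2k+2\ell+N+2).
\]
These agree by \eqref{res}. Put $\beta=\ell+N/2-1$, so that $\laplace(\zeta^\ell s^n)=4n(n+\beta)\zeta^\ell s^{n-1}$. With $n=k+2$ and $\tilde P$ monic, the eigenvalue equation gives
\[
\tilde P(s)=s^n-\frac{n(n+\beta)}{2n-1+a+\beta}s^{n-1}+\dots.
\]
Hence $\laplace h=\zeta^\ell H(s)$, where $H$ has degree $k+1$ and $H^{(k)}$ is a nonzero multiple of
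\[
s-s_0,\qquad s_0=\frac{k+1+\beta}{2k+3+a+\beta}.
\]
Up to a nonzero factor, $\int fg\laplace h\,d\mu$ equals $\int_0^1PH(1-s)^{a-1}s^{\beta+i}\,ds$. By Rodrigues' formula for $P$ and $k$ integrations by parts, this is a nonzero multiple of
\[
\int_0^1(s-s_0)(1-s)^{a-1+k}s^{\beta+i+k}\,ds.
\]
The mean of $s$ with respect to the last weight is $\frac{k+1+\beta+i}{2k+1+a+\beta+i}>s_0$. So the integral is positive.
\end{proof}

For $N=1$, the eigenfunction of degree $n$ has the eigenvalue $\lambda_n=\frac12n(n+2a-1)$.

\begin{lemma}\label{L6}
Let $N=1$ and $i,j\ge2$. If $\lambda_i+\lambda_j=\lambda_n$ and $i+j-n$ is even and positive, then the eigenfunctions $f,g,h$ of degrees $i,j,n$ form an active triple.
\end{lemma}

\begin{proof}
The operator $\cL_c=-\rho\partial_z^2+cz\partial_z$ is symmetric for the weight $\rho^{c-1}$, and $(\cL_cf)'=(\cL_{c+1}+c)f'$. Using this and the resonance, we find
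\[
\cL_{a+1}(f'g')=(\lambda_n-2a)f'g'-2\rho f''g'',\qquad\cL_{a+1}h''=(\lambda_n-2a)h''-(zh'')'.
\]
By symmetry, $\int\rho^af'g'(zh'')'\,dz=2\int\rho^{a+1}f''g''h''\,dz$. On the other hand, multiplying the eigenvalue equations of $f$ and $g$ gives
\[
\lambda_i\lambda_j\rho^{a-1}fg=\rho^{a+1}f''g''-az(\rho^af'g')'.
\]
We multiply by $h''$ and integrate by parts to obtain
\[
\lambda_i\lambda_j\int_{-1}^1\rho^{a-1}fgh''\,dz=(1+2a)\int_{-1}^1\rho^{a+1}f''g''h''\,dz.
\]
The second derivatives are the Gegenbauer polynomials for the weight $\rho^{a+1}$, with parameter $a+\frac32>0$. By Dougall's linearization formula \cite[Section 6.8]{AAR99}, the integral of three such polynomials is nonzero if their degrees have even sum and satisfy the triangle inequalities. This is the case for $i-2$, $j-2$ and $n-2$.
\end{proof}

For example, if $N=1$ and $m=3$, then $\lambda_n=n^2/2$, and the degrees $(3,4,5)$ give $r_4=25/16$.

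\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound is contained in Theorem \ref{T1}. Write $a=b/q$ in lowest terms. Implicit constants below depend only on $m$ and $N$.

Let $N\ge2$. Take $k\ge1$ with $b+qk$ odd; at least one of any two consecutive integers qualifies. For $j\in\{N+2,N+4,\dots\}$ set
\[
i=2+jq,\qquad 2\ell=j(b+qk)-2k-N-2.
\]
Then $\ell\in\N_0$ and \eqref{res} holds. The triple of Lemma \ref{L5} has $\lambda_f\sim j$ and $\lambda_g\sim jk^2$. Replacing $j$ by $j+2$ increases $\lambda_g$ by $O(k^2)$.

Given a large $K$, choose $k\sim\eps\lambda_K^{1/4}$, and then the largest $j$ with $\lambda_g\le\lambda_K$. We get
\[
\lambda_K-\lambda_g\lesssim\eps^2\lambda_K^{1/2},\qquad\lambda_f\sim\eps^{-2}\lambda_K^{1/2}.
\]
For a small fixed $\eps$ this gives $\lambda_f<\lambda_g\le\lambda_K<\lambda_f+\lambda_g$, and Proposition \ref{P3} yields the upper bound. If instead $j=N+2$, $k$ is large and $K$ is defined by $\lambda_K=\lambda_g$, then $r_K-1\lesssim1/\lambda_K$. Since $\lambda_{K+1}-\lambda_K\ge1/q$, the last claim follows.

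Let $N=1$. For integers $k\ge2$ and $d\ge1$ set
\[
i=(1+2qk)d,\qquad j=qk\big((2+2qk)d+2a-1\big),\qquad n=j+d.
\]
These are integers with $2\le i<j$ and $i+j-n=2qkd$. Moreover $2j+d+2a-1=(1+2qk)(i+2a-1)$, which after multiplication by $d/2$ reads $\lambda_n-\lambda_j=\lambda_i$. So Lemma \ref{L6} applies. With $d=1$ and $K=j$, Proposition \ref{P3} gives $r_K\le\lambda_{K+1}/\lambda_K$, and hence equality.

For a general large $K$, choose $k\sim\eps K^{1/4}$ and the largest $d$ with $j\le K$. Then $K-j\lesssim\eps^2K^{1/2}$ and $d\sim\eps^{-2}K^{1/2}$, so that $j\le K<n$ for a small fixed $\eps$. Therefore $r_K-1\le\lambda_i/\lambda_j\sim k^{-2}\lesssim\lambda_K^{-1/4}$.
\end{proof}

\subsection{Small divisors. Proof of Theorem \ref{T3}}\label{S72}

Call a formal power series with coefficients in a Banach space \emph{tame} if its coefficients of order $n\ge1$ are bounded by $e^{Cn^3}$ for some $C$. We show first that the Taylor series of a smooth invariant manifold is tame, whatever the arithmetic of $a$. We then show that the series of Lemma \ref{L3} is not.

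\begin{lemma}\label{L7}
Let $\Theta$ be a $C^\infty$ map from a neighborhood of the origin in $E^K$ to $X_0$, with $\Theta(0)=0$ and $T\circ\Theta=\Theta\circ L$. Then its Taylor series $\sum\Theta_\alpha\xi^\alpha$ is tame.
\end{lemma}

\begin{proof}
We use a real eigenbasis of $E^K$. All eigenvalues and all weights lie in $a\N_0+\N_0$. This set has $O(k)$ points in the interval $(ka/2,(k+1)a/2)$. For $k\ge1$ we can therefore choose $\nu_k$ in this interval at distance $\gtrsim1/k$ from the set. Note that $0<\nu_{k+1}-\nu_k<a$.

Let $\Theta^k$ be the sum of the Taylor terms of weight below $\nu_k$, so that $\Theta^1=0$. For a power series $\Phi$, put
\[
|\Phi|_t=\sum_\alpha\|\Phi_\alpha\|e^{-t\alpha\cdot\Lambda}.
\]
We claim that there is a constant $C_*$ with the following property: if $t_k\ge0$ and $|\Theta^k|_{t_k}\le1$, then $|\Theta^{k+1}|_t\le1$ for $t=t_k+C_*k$. The lemma follows from this claim, because then $t_k\lesssim k^2$ and $\|\Theta_\alpha\|\le e^{t_k\alpha\cdot\Lambda}$ with $k\sim|\alpha|$.

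In the proof of the claim, constants are independent of $k$ and $C_*$. Put $\eps=e^{-aC_*k}$, $\nu=\nu_{k+1}$ and $\Gamma=\Theta^{k+1}-\Theta^k$. Let $\xi$ lie in the real box $|\xi_i|\le e^{-t\Lambda_i}$. Every weight is at least $a$, and $\Theta$ is Lipschitz. Hence
\[
|\Theta^k|_t\le\eps,\qquad\|\Theta(L^n\xi)\|+\|\Theta^k(L^n\xi)\|\lesssim\eps e^{-an}.
\]
Since $\cR$ is analytic and vanishes to second order, $|\cR(\Theta^k)|_t\lesssim\eps^2$. Split $\cR(\Theta^k)=\cR_<+\cR_>$ into the terms of weight below and above $\nu$. A Taylor term of weight above $\nu_k$ contributes to $\cR(\Theta)$ only at weights above $\nu_k+a>\nu$. Therefore
\begin{equation}\label{trunc}
\Theta^{k+1}\circ L=L\Theta^{k+1}+\cR_<.
\end{equation}
Let $P_+$ be the projection at level $\nu$. For $\alpha\cdot\Lambda<\nu$, identity \eqref{trunc} gives
\[
P_+\Theta_\alpha=\sum_{n\ge0}e^{(n+1)\alpha\cdot\Lambda}L^nP_+(\cR_<)_\alpha.
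\]
By \eqref{dich}, we conclude that $|P_+\Theta^{k+1}|_t\le e^{Ck}\eps^2$.

Now consider $d_n=(\Theta-\Theta^{k+1})(L^n\xi)$. Because $\Theta$ is $C^\infty$, Taylor's theorem shows that $d\in\ell_\nu$. By the above, $\|P_+d_0\|\le e^{Ck}\eps$. By \eqref{trunc}, $d_{n+1}=Ld_n+f_n$ with $f_n=(\cR(\Theta)-\cR(\Theta^k)+\cR_>)(L^n\xi)$, and
\[
\|f_n\|\lesssim\eps e^{-an}\left(\|d_n\|+e^{-\nu_kn}|\Gamma|_t\right)+\eps^2e^{-\nu n}.
\]
Lemma \ref{L1} yields $\|d\|_\nu\le e^{Ck}\eps(1+\|d\|_\nu+|\Gamma|_t)$. For large $C_*$, the term $\|d\|_\nu$ on the right can be absorbed. Thus, on the box,
\[
\|\Gamma(\xi)\|=\|\Theta(\xi)-\Theta^k(\xi)-d_0\|\le e^{Ck}\eps(1+|\Gamma|_t).
\]
The polynomial $\Gamma$ has degree $O(k)$, so $|\Gamma|_t$ is at most $e^{Ck}$ times its supremum on the box. For large $C_*$ we obtain $|\Gamma|_t\le\frac12$, and hence $|\Theta^{k+1}|_t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
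The hypothesis on $m$ says that $\omega>4$. Fix an integer $d>\omega/4$. With $\zeta$ and $s$ as above, let $\psi_1,\psi_2,\psi_3$ be the eigenfunctions with leading terms
\[
\tfrac12s\zeta,\qquad\tfrac12s\zeta^d,\qquad-\tfrac12s^2.
\]
Let $\fp$ and $\fw$ be the associated series from Lemma \ref{L3}. We work modulo $\xi_3^3$, that is, with multi-indices $\alpha=(i,j,l)$ where $l\le2$.

\emph{Step 1. Only finitely many of these weights are eigenvalues.} With $n=3i+(d+2)j+4l$ we have
\[
\alpha\cdot\Lambda=an+\iota,\qquad\iota=2n-(4-N)(i+j)+(2N-4)l>0.
\]
Since $a$ is irrational, this equals $\lambda_{\ell k}$ only if $\ell+2k=n$ and $k(2n-2k+N-2)=\iota$. The case $k=0$ is impossible. If $k=1$, then $(4-N)(i+j-1)=(2N-4)l$, which bounds $i+j$. If $k\ge2$, then $4n-8\le\iota\le2n+4$, which bounds $n$.

Let $K$ be so large that these finitely many eigenvalues are at most $\lambda_K$. Assume, for a contradiction, that there is an invariant manifold of order $K$ and class $C^\infty$.

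\emph{Step 2. The series $\fp$ is tame.} Let $W_0$ be as in \eqref{W0}, and take $\kappa$ from Proposition \ref{P2} with $J=K$. The map $\Theta=(\kappa|_{W_0})^{-1}$ satisfies the hypothesis of Lemma \ref{L7}. Restrict its complexified Taylor series to the span of $\psi_1,\psi_2,\psi_3$. By uniqueness in Lemma \ref{L3}, the formal solution in Proposition \ref{P2} restricts to our $\fw$.

Both $\Theta$ and $\Pi\circ\fw$ conjugate $L$ to $T$, and both are right inverses of $\kappa$ up to terms of weight above $\lambda_K$. Suppose their coefficients agree for all $\beta<\alpha$. Then the difference of their coefficients at $\alpha$ lies in the kernel of $L-e^{-\alpha\cdot\Lambda}$. If $\alpha\cdot\Lambda\le\lambda_K$, it is also annihilated by $P_c$, and so it vanishes. Otherwise it vanishes by Step 1. Hence $\Pi\circ\fw$ is tame.

The partial sum of order $n$ of a tame series without constant term is small on a polydisc of radius $e^{-C'n^2}$. By Cauchy's estimate, tameness is therefore preserved by composition, on either side, with holomorphic maps fixing the origin. It is also preserved by multiplication with convergent series.

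The series $M\circ\fw$ is invariant under $e^{-t\Lambda}$, hence zero. So $\fw=\Xi^{-1}\circ\Pi\circ\fw$ is tame in $X$. Since $\deg w_\alpha\lesssim|\alpha|$, it is also tame in the space of bounded holomorphic functions on the complex ball $\{|z|<3\}$. The map $w\mapsto p$ defined by \eqref{change} is holomorphic from a neighborhood of the origin in this space to the corresponding space on $\{|x|<2\}$. Thus $\fp$ is tame.

\emph{Step 3. The terms of highest degree.} Let $\fp^{\rm top}$ collect the homogeneous parts of the $p_\alpha$ of the degree given by the right-hand side of \eqref{degree}. It is tame as well. Its coefficients solve \eqref{recursion} with $\rho$ replaced by $-\frac12|x|^2$. This recursion determines them, since its divisors are among those in Lemma \ref{L3}. Writing $s$ and $\zeta$ now for the same functions of $x$, we have
\begin{align*}
\laplace(s^kA(\zeta))&=2ks^{k-1}\big((2k+N-2)A+2\zeta A'\big),\\
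\grad(s^kA(\zeta))\cdot\grad(s^l\tilde A(\zeta))&=s^{k+l-1}\big(4klA\tilde A+2l\zeta A'\tilde A+2k\zeta A\tilde A'\big).
\end{align*}
It follows that $p^{\rm top}_\alpha$ is a multiple of $s^{1+l}\zeta^{i+dj}$. Define $V$ by
\[
-\tfrac12|x|^2+\fp^{\rm top}(e^{-t\Lambda}\xi,x)=-\tfrac12e^{Nt}V(e^{\omega t},e^{at}x).
\]
Then $V=V(\tau,x)$ formally solves $2\omega\partial_\tau V+V\laplace V+a|\grad V|^2=0$, and it has the form $V=sV_1+\xi_3s^2V_2+\xi_3^2s^3V_3$. Put
\[
\gamma=\frac{2+2a}\omega,\qquad\varkappa=2+\frac2\omega,\qquad X_1=\xi_1\zeta\tau^{-1-\gamma},\qquad X_2=\xi_2\zeta^d\tau^{-1-d\gamma}.
\]
Each $\tau^{1+(k-1)(\gamma+\varkappa)}V_k$ is a tame series in $(X_1,X_2)$. For $k=1$ it begins with $1-X_1-X_2$, and for $k=2$ it begins with $1$. The equation for $V$ splits into
\begin{gather}
\omega\partial_\tau V_1+2(1+a)V_1\zeta\partial_\zeta V_1+\omega V_1^2=0,\qquad\cA_2V_2=0,\label{V12}\\
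\cA_3V_3=-2V_2\big((N+2+4a)V_2+2(1+a)\zeta\partial_\zeta V_2\big),\label{V3}
\end{gather}
where
\[
\cA_k=\omega\partial_\tau+2(k+a)V_1\zeta\partial_\zeta+\big(k(2k+N-2+4a)+N\big)V_1+2(1+ak)(\zeta\partial_\zeta V_1).
\]

\emph{Step 4. Solution along characteristics.} Introduce a new variable $y$ by
\[
\zeta=yU^\gamma,\qquad U=\tau+\xi_1y+\xi_2y^d,
\]
and let $H=U+\gamma y\partial_yU$. In the variables $(\tau,y)$, the operator $\zeta\partial_\zeta$ becomes $UH^{-1}y\partial_y$, and $\partial_\tau$ becomes $\partial_\tau-\gamma H^{-1}y\partial_y$. Hence $1/U$ solves the first equation in \eqref{V12}. It has the required form and first terms, so $V_1=1/U$. Substituting this, and using $y\partial_yU=(H-U)/\gamma$, we find
\begin{equation}\label{conj}
\cA_k\big(U^{-1-(k-1)\gamma}c\big)=H^{-1}U^{-1-(k-1)\gamma}\big(\cD_k+k\omega+2(k-1)^2\big)c
\end{equation}
for any $c=c(\tau,y)$, where $\cD_k=\omega H\partial_\tau+2(k-1)y\partial_y$. The functions
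\[
I_k=\tau+\sigma_k(1)\xi_1y+\sigma_k(d)\xi_2y^d,\qquad\sigma_k(l)=\frac{\omega(1+\gamma l)}{\omega-2(k-1)l},
\]
satisfy $\cD_kI_k=\omega I_k$. Since $\omega\varkappa=2\omega+2$, it follows that $V_2=U^{-1-\gamma}I_2^{-\varkappa}$.

Let $u=I_2^{-2\varkappa}$. Because $\omega(1+\gamma)=N+2+4a$, the right-hand side of \eqref{V3} equals
\[
-H^{-1}U^{-1-2\gamma}\big(2\omega(1+\gamma)u+2(1+a)y\partial_yu\big).
\]
From $\cD_3=\cD_2+2y\partial_y$ we get $(\cD_3+3\omega+8)u=2y\partial_yu+(4-\omega)u$. If we write $V_3=U^{-1-2\gamma}(\phi-(1+a)u)$, then \eqref{V3} and \eqref{conj} give
\begin{equation}\label{cohom}
(\cD_3+3\omega+8)\phi=-(3+a)\omega\,u.
\end{equation}

The quantities $Y_1=\xi_1y/I_3$ and $Y_2=\xi_2y^d/I_3$ arise from $(X_1,X_2)$ by a holomorphic change of variables tangent to the identity. Also $U/\tau$ and $I_k/\tau$ are holomorphic in $(X_1,X_2)$ and equal to one at the origin. Therefore
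\[
\phi=I_3^{-2\varkappa}\sum_{i,j}\phi_{ij}Y_1^iY_2^j
\]
with a tame series. We have $\cD_3Y_1=(4-\omega)Y_1$ and $\cD_3Y_2=(4d-\omega)Y_2$. Moreover $I_2=I_3(1+c_1Y_1+c_dY_2)$, where $c_l=\sigma_2(l)-\sigma_3(l)\ne0$. So \eqref{cohom} reads
\begin{equation}\label{divisor}
\big(4(1+i+dj)-\omega(1+i+j)\big)\phi_{ij}=-(3+a)\omega\binom{-2\varkappa}{i+j}\binom{i+j}ic_1^ic_d^j.
\end{equation}
As $2\varkappa>1$, the right-hand side has modulus at least $e^{-C(i+j)}$.

\emph{Step 5. The contradiction.} Let $|a-b/q|<e^{-q^4}$ with $q$ large, and put
\[
j=(N-4)q+2b,\qquad i=4(d-1)q-1-j.
\]
Since $4<\omega<4d$, both numbers are positive and of size $O(q)$. The divisor on the left of \eqref{divisor} equals $8(d-1)(b-aq)$. Hence $|\phi_{ij}|\ge e^{q^4-Cq}$. For large $q$ this contradicts the tame bound $|\phi_{ij}|\le e^{Cq^3}$.
\end{proof}

\end{document}
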